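\documentclass[11pt]{article}
\usepackage{latexsym,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{con}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\pf}{\noindent{\bf Proof:} }

\begin{document}
\begin{center}
{\Large\bf Solution of a problem of Chebikin, Ehrenborg, Pylyavskyy\\[1mm]
and Readdy on descent set polynomials of type $B$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{5mm}

\begin{abstract}
Two families of cyclotomic factors of the descent set polynomials of the hyperoctahedral groups were found experimentally by Chebikin, Ehrenborg, Pylyavskyy and Readdy. We show that they occur in every rank, as part of a much larger family. We also account for the two factors in type $A$ left unexplained by Ehrenborg and Fox.
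\end{abstract}

\section{Introduction}

The descent set polynomials $Q_n(t)$ and $Q_n^{\pm}(t)$ were defined in \cite{CEPR}. Their exponents are the sizes of the descent classes of the symmetric and of the hyperoctahedral group, and they turn out to have many cyclotomic factors. From computations for small $n$, the authors of \cite{CEPR} observed that $Q_n^{\pm}(t)$ is divisible by $\Phi_{4n}$ for $n\geq 3$ and by $\Phi_{4n(n-1)}$ for $n\geq 5$, and they asked for an explanation. The study of type $A$ was continued in \cite{EF}, where all the tabulated factors of $Q_n(t)$ are explained except for the factors $\Phi_4$ and $\Phi_{28}$ of $Q_{14}(t)$.

Here we answer both questions. In type $B$ we prove that
\[
t^{2^j\binom nj}+1 \quad\mbox{divides}\quad Q_n^{\pm}(t)
\]
whenever $j$ is a power of $2$ smaller than $n/2$. The two observations follow from the cases $j=1$ and $j=2$. In type $A$ we prove that $\Phi_4\Phi_{28}$ divides $Q_n(t)$ for all $n=7\cdot 2^a$ with $a\geq1$, and that $\Phi_4$ divides $Q_n(t)$ for no other $n$ with two or three binary ones. The arguments are elementary and involve no machine computation. They do not yield a complete list of the cyclotomic factors in either type.

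Section 2 fixes the notation and states the two problems. In \S 3 we construct a sign-reversing involution on the descent sets of a finite Coxeter group and describe the multinomial coefficients modulo $4$. The type $B$ theorem, its corollaries and a partial converse are in \S 4. Type $A$ is treated in \S 5.

Pairing descent sets by means of MacMahon's multiplication theorem, and expanding the sizes of descent classes in multinomial coefficients to study their residues, are methods used for the symmetric group in \cite{CEPR} and \cite{EF}. Proposition \ref{crit} below carries the first of them over to an arbitrary finite Coxeter group.

\section{Preliminaries}

We write $[m,n]:=\{m,\ldots,n\}$, $[n]:=[1,n]$ and $\ii:=\sqrt{-1}$. The $m$-th cyclotomic polynomial is $\Phi_m$, and $v(m)$ is the exponent of $2$ in $m$. If $m=2^{v(m)}m'$, then
\begin{equation}\label{cyc}
t^m+1=\prod_{d\mid m'}\Phi_{2^{v(m)+1}d}(t).
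\end{equation}
In particular $\Phi_{2m}$ divides $t^m+1$.

Our reference for Coxeter groups is \cite{BB}. Let $(W,S)$ be a finite Coxeter system with length function $\ell$, and let $D(w):=\{s\in S:\ell(ws)<\ell(w)\}$. For $J\subseteq S$, $W_J$ is the subgroup generated by $J$ and $W^J:=\{w\in W: D(w)\cap J=\emptyset\}$. We need the following standard fact \cite[Proposition 2.4.4]{BB}.

\begin{pro}\label{par}
Multiplication $W^J\times W_J\to W$ is a bijection, and $\ell(uz)=\ell(u)+\ell(z)$ for all $u\in W^J$ and $z\in W_J$.
\end{pro}

For $I\subseteq S$ and $s\in S$ put
\[
\beta_W(I):=|\{w\in W: D(w)=I\}|,\qquad \alpha_W(I):=[W:W_{S\setminus I}],\qquad N_s:=\alpha_W(\{s\}).
\]
The {\em descent set polynomial} of $W$ is
\[
Q_W(t):=\sum_{I\subseteq S}t^{\beta_W(I)} .
\]
We drop the subscript $W$ when the group is clear. By Proposition \ref{par}, $\alpha(I)$ counts the elements with $D(w)\subseteq I$. Let $x_s=1$ if $s\in I$ and $x_s=0$ otherwise. Inclusion-exclusion gives
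\begin{equation}\label{gam}
\gamma(I):=(-1)^{|I|}\beta(I)=\sum_{T\subseteq S}(-1)^{|T|}\alpha(T)\prod_{s\in T}x_s .
\end{equation}
Since $N_s$ divides $\alpha(T)$ for $s\in T$, the residue of $\gamma(I)$ modulo $d$ depends only on those $x_s$ for which $d\nmid N_s$. Left multiplication by the longest element shows that $\beta(S\setminus I)=\beta(I)$.

For the symmetric group $S_n$ we identify $S$ with $[n-1]$ and write $Q_n$ for $Q_W$. If $T=\{t_1<\cdots<t_k\}$, then
\begin{equation}\label{alA}
\alpha(T)=\frac{n!}{t_1!\,(t_2-t_1)!\cdots(n-t_k)!}.
\end{equation}
We call $t_1,t_2-t_1,\ldots,n-t_k$ the {\em parts} of $T$. Conjugation by the longest element shows that $\beta(I)$ is also unchanged by the reversal $j\mapsto n-j$.

For the hyperoctahedral group $B_n$ we identify $S$ with $[0,n-1]$, where $0$ stands for the sign change, and write $Q_n^{\pm}$ for $Q_W$. (In \cite{CEPR} the indices are shifted by one.) For nonempty $T=\{t_1<\cdots<t_k\}$ we have
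\begin{equation}\label{alB}
\alpha(T)=2^{n-t_1}\,\frac{n!}{t_1!\,(t_2-t_1)!\cdots(n-t_k)!}.
\end{equation}
For $k\in[n]$, deleting the generator $n-k$ leaves the parabolic subgroup $B_{n-k}\times S_k$, whose index is
\[
M_k:=2^k\binom nk .
\]

The two observations in type $B$, made in the concluding section of \cite{CEPR}, amount to the following statement.

\begin{con}\label{conB}
The polynomial $Q_n^{\pm}(t)$ is divisible by $\Phi_{4n}(t)$ for all $n\geq3$, and by $\Phi_{4n(n-1)}(t)$ for all $n\geq5$.
\end{con}

The first assertion is proved in \cite{CEPR} when $n$ is an odd prime. We know of no other general case of either assertion in the literature. The question in type $A$ comes from the concluding remarks of \cite{EF}.

\begin{prob}\label{probA}
Explain why $\Phi_4(t)$ and $\Phi_{28}(t)$ divide $Q_{14}(t)$.
\end{prob}

\section{Toggling and splitting}

This section contains the tools for the next two. We first examine how $\beta(I)$ changes when one generator is added to $I$ or removed from it. We call this {\em toggling} the generator, and write $I\triangle\{s\}$ for the result. For $S_n$ the next lemma is MacMahon's multiplication theorem.

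\begin{lem}\label{tog}
Let $s\in S$, $J:=S\setminus\{s\}$ and $I\subseteq S$. Then
\[
\beta_W(I)+\beta_W(I\triangle\{s\})=N_s\,\beta_{W_J}(I\cap J).
\]
\end{lem}
\pf The left side counts the $w\in W$ with $D(w)\cap J=I\cap J$. Write $w=uz$ with $u\in W^J$ and $z\in W_J$. For $r\in J$, Proposition \ref{par} gives $\ell(wr)=\ell(u)+\ell(zr)$, so $D(w)\cap J=D(z)$. There are $N_s$ choices for $u$ and $\beta_{W_J}(I\cap J)$ choices for $z$. $\Box$

\medskip
Call $W$ {\em odd} if $\beta_W(I)$ is odd for every $I\subseteq S$. The examples that we need already appear in \cite{CEPR}.

\begin{lem}\label{odd}
The groups $B_n$ $(n\geq0)$ and $S_{2^a}$ $(a\geq 0)$ are odd, and so is any direct product of odd groups.
\end{lem}
\pf In $B_n$ and in $S_{2^a}$ every index $N_s$ is even. By Lemma \ref{tog}, toggling then preserves the parity of $\beta$, and $\beta(\emptyset)=1$. A descent class of a direct product is a product of descent classes of the factors. $\Box$

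\medskip
A single toggle can be used to show that a value of $Q_W$ is real.

\begin{lem}\label{real}
Let $r\in S$ and $\omega\in\mathbb C$ satisfy $\omega^{N_r}=1$. Then
\[
Q_W(\omega)=\sum_{I\subseteq S}\re\,\omega^{\gamma(I)} .
\]
\end{lem}
\pf By Lemma \ref{tog}, toggling $r$ replaces $\omega^{\beta(I)}$ by its complex conjugate. So $Q_W(\omega)$ is real. Since $\gamma(I)=\pm\beta(I)$, the numbers $\omega^{\beta(I)}$ and $\omega^{\gamma(I)}$ have the same real part. $\Box$

\medskip
Two suitable toggles, performed together, reverse the sign of every term.

\begin{pro}\label{crit}
Let $r,s\in S$ be such that $W_{S\setminus\{s\}}$ is odd and $v(N_s)<v(N_r)$. Then $t^g+1$ divides $Q_W(t)$, where $g:=\gcd(N_r,N_s)$.
\end{pro}
\pf The quotient $N_s/g$ is odd and the quotient $N_r/g$ is even. Let $\omega^g=-1$. Then $\omega^{N_r}=1$ and $\omega^{N_s}=-1$. Since $W_{S\setminus\{s\}}$ is odd, Lemma \ref{tog} gives
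\[
\omega^{\beta(I\triangle\{r\})}=\omega^{-\beta(I)},\qquad
\omega^{\beta(I\triangle\{s\})}=-\omega^{-\beta(I)}
\]
for all $I\subseteq S$. As $r\neq s$, the involution $I\mapsto I\triangle\{r,s\}$ therefore takes $\omega^{\beta(I)}$ to $-\omega^{\beta(I)}$. Hence $Q_W(\omega)=0$. The roots of $t^g+1$ are simple, so the claim follows. $\Box$

\medskip
For instance, $F_4$ has the maximal parabolic subgroups $B_3$ and $A_2\times A_1$, of indices $24$ and $96$, so $t^{24}+1$ divides its descent set polynomial. For $E_8$, the subgroups $A_7$ and $A_6\times A_1$ give the factor $t^{17280}+1$.

No maximal parabolic subgroup of $S_{14}$ is odd, so Problem \ref{probA} needs finer information. Let $K$ be the set of exponents in the binary expansion of $n$. For distinct $p,q\in K$ put $\varepsilon_{pq}:=-1$ if $|p-q|=1$, and $\varepsilon_{pq}:=1$ otherwise. For $T\subseteq[n-1]$, let $K(T)$ be the multiset of all exponents occurring in the binary expansions of the parts of $T$. The next lemma is a special case of known congruences for binomial coefficients (see \cite{DW}); we include the short proof.

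\begin{lem}\label{split}
Let $W=S_n$ and $T\subseteq[n-1]$.
\begin{itemize}
\item[i)] $\alpha(T)$ is odd if and only if $K(T)=K$. In this case $\alpha(T)\equiv\prod\varepsilon_{pq}\pmod 4$, where the product is over the pairs $\{p,q\}\subseteq K$ whose members occur in different parts of $T$.
\item[ii)] $\alpha(T)\equiv2\pmod4$ if and only if $K(T)$ arises from $K$ by splitting one element $b$ into two copies of $b-1$.
\end{itemize}
\end{lem}
\pf By Legendre's formula and (\ref{alA}), $v(\alpha(T))=|K(T)|-|K|$. Merging two equal exponents $b-1$ into one exponent $b$ lowers the size of a multiset by one, and repeated merging turns $K(T)$ into $K$. This gives both equivalences.

For the congruence, let $m=\sum_k m_k2^k$ in binary. The product of the odd numbers up to $m$ is congruent modulo $4$ to
\[
(-1)^{\lfloor (m+1)/4\rfloor}=(-1)^{m_2+m_0m_1}.
\]
Applying this to $m,\lfloor m/2\rfloor,\lfloor m/4\rfloor,\ldots$ shows that the odd part of $m!$ is congruent to $(-1)^e$, where
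\[
e=\sum_{k\geq2}m_k+\sum_{k\geq0}m_km_{k+1}.
\]
If $K(T)=K$, the linear terms cancel in (\ref{alA}). What remains is one factor $-1$ for each pair of consecutive elements of $K$ lying in different parts. $\Box$

\section{Main result}

We now apply Proposition \ref{crit} to the hyperoctahedral groups. Recall that $M_k=2^k\binom nk$.

\begin{thm}\label{main}
Let $j,k\in[n]$, where $j$ is a power of $2$ and $v(M_j)<v(M_k)$. Then $t^{\gcd(M_j,M_k)}+1$ divides $Q_n^{\pm}(t)$. In particular,
\[
t^{2^j\binom nj}+1\quad\mbox{divides}\quad Q_n^{\pm}(t)
\]
for every power of two $j<n/2$.
\end{thm}
\pf Let $s:=n-j$ and $r:=n-k$. Then $N_s=M_j$ and $N_r=M_k$. The group $W_{S\setminus\{s\}}=B_{n-j}\times S_j$ is odd by Lemma \ref{odd}, so the first assertion follows from Proposition \ref{crit}. If $j<n/2$, take $k:=n-j$. Then $M_k=2^{n-2j}M_j$, so $v(M_j)<v(M_k)$ and $\gcd(M_j,M_k)=M_j$. $\Box$

\medskip
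The two smallest values of $j$ settle Conjecture \ref{conB}.

\begin{cor}\label{corB}
The polynomial $Q_n^{\pm}(t)$ is divisible by $t^{2n}+1$ for $n\geq3$ and by $t^{2n(n-1)}+1$ for $n\geq5$. Hence Conjecture \ref{conB} holds.
\end{cor}
\pf We have $M_1=2n$ and $M_2=2n(n-1)$. Apply Theorem \ref{main} and (\ref{cyc}). $\Box$

\medskip
Neither bound on $n$ can be lowered. Indeed $Q_2^{\pm}=2t+2t^3$ is not divisible by $\Phi_8$, and
\[
Q_4^{\pm}=2\,(t+t^7+t^{15}+t^{17}+t^{23}+t^{31}+t^{41}+t^{57})
\]
takes the nonzero value $4\ii\left(\sin\frac{\pi}{24}+\sin\frac{3\pi}{8}\right)$ at $e^{2\pi\ii/48}$. The other assertion of Theorem \ref{main} still applies to $Q_4^\pm$: the pairs $(j,k)=(1,3)$ and $(4,3)$ give the factors $\Phi_{16}$ and $\Phi_{32}$.

Large values of $j$ produce far more factors than were predicted.

\begin{cor}
For $n\geq3$, the polynomial $Q_n^{\pm}(t)$ has at least $2^{\,n/(4\log_2n)-1}$ distinct cyclotomic factors.
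\end{cor}
\pf Choose a power of two $j$ with $n/4\leq j<n/2$. Then $\binom nj\geq (n/j)^j\geq2^{n/4}$. By Legendre's formula, every prime power dividing $\binom nj$ is at most $n$. So $\binom nj$ has at least $n/(4\log_2n)-1$ distinct odd prime factors. By Theorem \ref{main} and (\ref{cyc}), each odd divisor of $\binom nj$ gives a different cyclotomic factor. $\Box$

\medskip
We end this section with a result in the opposite direction. By Corollary \ref{corB}, $\Phi_{4d}$ divides $Q_n^{\pm}$ whenever $n\geq3$ is odd and $d\mid n$. Let $E_n$ be the Euler numbers, defined by $\sum_{n\geq0}E_nz^n/n!=1/\cosh z$. Recall that $E_n\neq0$ for even $n$.

\begin{pro}
Let $n\geq2$. Put $c_n:=E_n$ if $n$ is even and $c_n:=nE_{n-1}$ if $n$ is odd. Then $\Phi_4$ divides $Q_n^{\pm}$ exactly once. If $p$ is an odd prime and $\Phi_{4p^k}$ divides $Q_n^{\pm}$ for some $k\geq1$, then $p$ divides $c_n$.
\end{pro}
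\pf All the $\gamma(I)$ are odd and $4$ divides $N_0=2^n$, so $Q_n^{\pm}(\ii)=0$ by Lemma \ref{real}. We claim that
\begin{equation}\label{der}
(Q_n^{\pm})'(\ii)=2^nc_n .
\end{equation}
Let $e_n:=\sum_I\gamma(I)$, the sum being taken for $B_n$. By (\ref{gam}), $e_n=2^n\sum_T(-1/2)^{|T|}\alpha(T)$, so (\ref{alB}) gives
\[
\sum_{n\geq0}\frac{e_n}{2^n}\frac{z^n}{n!}=e^z\sum_{k\geq0}\left(\frac{1-e^{2z}}{2}\right)^k=\frac1{\cosh z}.
\]
Thus $e_n=2^nE_n$. Next, (\ref{gam}) and (\ref{alB}) show that $\gamma(I)\equiv1-2nx_{n-1}\pmod4$. For odd $m$, the number $m\,\ii^{m-1}$ does not change when $m$ is replaced by $-m$. Hence
\[
(Q_n^{\pm})'(\ii)=\sum_I\gamma(I)\,\ii^{\gamma(I)-1}=\sum_I(-1)^{nx_{n-1}}\gamma(I).
\]
For even $n$ this is $e_n$. For odd $n$ it is $2ne_{n-1}$, by Lemma \ref{tog} with $s=n-1$. This proves (\ref{der}), and shows that $\ii$ is a simple root.

Finally, $\Phi_{4p^k}\equiv\Phi_4^{\,p^{k-1}(p-1)}\pmod p$. So if $\Phi_{4p^k}$ divides $Q_n^{\pm}$, then $\Phi_4^2$ divides $Q_n^{\pm}$ modulo $p$. The left side of (\ref{der}) then lies in $p\,\mathbb Z[\ii]$, and $p\mid c_n$. $\Box$

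\section{Type A factors}

Throughout this section $W=S_n$, and $K$ and $\varepsilon_{pq}$ are as in \S 3. We solve Problem \ref{probA} by computing the real part of $Q_n(\ii)$.

Call $b\in K$ {\em free} if $b\geq1$ and $b-1\notin K$. Let $F$ be the set of free elements and $r:=|F|$. Thus $r$ is the number of runs of ones in the binary expansion of $n$, less one if $n$ is odd. For $p\in K$ put
\[
\sigma_p:=\prod_{q\in K\setminus\{p\}}\varepsilon_{pq},\qquad\mbox{and let}\qquad \tau:=\prod_{p<q}\varepsilon_{pq}.
\]

\begin{pro}\label{formula}
If $|K|=2$, then $\re\,Q_n(\ii)=2^{n-2-r}\tau$. If $|K|=3$, then
\begin{equation}\label{three}
\re\,Q_n(\ii)=2^{n-7-r}\Big(4\sum_{p\in K}\sigma_p+4\sum_{p<q}\varepsilon_{pq}+6+r-2\sum_{b\in F}\sigma_b-2^{1-r}\tau\Big).
\end{equation}
\end{pro}
\pf For $A\subseteq K$ write $\langle A\rangle:=\sum_{p\in A}2^p$. By Lemma \ref{split}, the sets $T\subseteq[n-1]$ with $4\nmid\alpha(T)$ are of the following three kinds. Pairs $(A,e)$ are ordered componentwise.
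\begin{itemize}
\item[(a)] $T$ consists of numbers $\langle A\rangle$, where the sets $A\subseteq K$ form a chain.
\item[(b)] For some $b$ with $b-1,b\in K$, $T$ consists of numbers $\langle A\rangle+e2^{b-1}$ with $A\subseteq K\setminus\{b-1,b\}$ and $e\in[0,3]$. The pairs $(A,e)$ form a chain in which both $e=1$ and $e=2$ occur.
\item[(c)] For some $b\in F$, $T$ consists of numbers $\langle A\rangle+e2^{b-1}$ with $A\subseteq K\setminus\{b\}$ and $e\in[0,2]$. The pairs $(A,e)$ form a chain in which $e=1$ occurs.
\end{itemize}
In cases (b) and (c), $b$ is the element that is split, and $\alpha(T)\equiv2\pmod4$.

Call the variables $x_{\langle A\rangle}$, for $\emptyset\neq A\subsetneq K$, {\em principal}. Sets of kinds (a) and (b) involve principal variables only. Those of kind (c) also involve the variables $x_{\langle A\rangle+2^{b-1}}$, and different $b\in F$ use disjoint sets of these. So (\ref{gam}) becomes
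\[
\gamma\equiv\gamma_0+2\sum_{b\in F}G_b\pmod4 ,
\]
where $\gamma_0$ collects the terms of kinds (a) and (b), and $G_b$ is the sum of the monomials of kind (c) for $b$.

Fix the values of the principal variables, and let $\psi$ be the average of $\re\,\ii^{\beta}=\re\,\ii^{\gamma}$ over all the other variables. Then
\begin{equation}\label{psi}
\psi=\re\,\ii^{\gamma_0}\prod_{b\in F}w_b,
\end{equation}
where $w_b$ is the average of $(-1)^{G_b}$. In particular $\psi=0$ if $\gamma_0$ is odd. For $p\in K$ and $b\in F$ we abbreviate
\[
a_p:=x_{2^p},\qquad c_p:=x_{n-2^p},\qquad y:=x_{2^{b-1}},\qquad y':=x_{n-2^{b-1}}.
\]

\medskip\noindent i) Let $K=\{p,q\}$.

The principal variables are $a_p$ and $a_q$, and $\gamma_0$ is even only when exactly one of them is $1$. In that case no monomial of kind (b) contributes, so $\gamma_0\equiv1-\tau\pmod 4$ and $\re\,\ii^{\gamma_0}=\tau$. If, say, $q$ is free, then
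\[
G_q=y(1+a_q)+y'(1+a_p)+yy',
\]
so $w_q=\frac12(-1)^{(1+a_p)(1+a_q)}=\frac12$. Hence $\psi=2^{-r}\tau$ for two of the four values of $(a_p,a_q)$, and $\psi=0$ for the other two. This gives the first formula.

\medskip\noindent ii) Let $|K|=3$.

The principal variables form two vectors $a,c\in\{0,1\}^K$. Listing the chains of kinds (a) and (b), and using Lemma \ref{split}, we obtain
\begin{equation}\label{g0}
\gamma_0\equiv1-\sum_p\sigma_p(a_p+c_p)+\tau\sum_{p\neq q}a_pc_q+2\sum_{p,\,p+1\in K}H_p\pmod4 .
\end{equation}
Here, if $q=p+1$ and $u$ is the third element of $K$,
\[
H_p:=a_pa_q(1+c_p+c_u)+a_pc_p(1+c_q)+c_pc_q(1+a_u).
\]
In particular $\gamma_0\equiv(1+\sum a_p)(1+\sum c_p)+\sum a_pc_p\pmod2$.

Let $\mathbf e_p$ be the unit vectors and $\mathbf 1$ their sum. Because $\beta$ is invariant under complementation and reversal, $\psi$ is invariant under $(a,c)\mapsto(\mathbf1-a,\mathbf1-c)$ and $(a,c)\mapsto(c,a)$. There are $32$ pairs $(a,c)$ with $\gamma_0$ even. They form the orbits listed below: one for each $p$ in the first and last rows, and one for each pair $p<q$ in the third.
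\[
\begin{array}{c|c|c|l}
(a,c)&\mbox{size of orbit}&\re\,\ii^{\gamma_0}&\qquad w_b\\ \hline
(\mathbf0,\mathbf e_p)&4&\sigma_p&1/4\mbox{ if }b=p,\ \ 1/2\mbox{ otherwise}\\
(\mathbf0,\mathbf1)&2&-\tau&1/4\\
(\mathbf e_p,\mathbf e_q)&4&\varepsilon_{pq}&1/2\\
(\mathbf e_p,\mathbf1-\mathbf e_p)&2&1&3/4\mbox{ if }b=p,\ \ 1/2\mbox{ otherwise}
\end{array}
\]

We verify the third column. Each $H_p$ is odd in the second row and even in the other three. Since $\prod_p\sigma_p=1$, we have $\sum_p\sigma_p\equiv3$ and $\sigma_p+\sigma_q\equiv1+\sigma_u\pmod 4$ when $K=\{p,q,u\}$. By (\ref{g0}), the values of $\gamma_0$ modulo $4$ in the four rows are therefore
\[
1-\sigma_p,\qquad 2+(1-\tau),\qquad \tau-\sigma_u,\qquad 0 .
\]
These give the stated entries, because $\tau\sigma_u=\varepsilon_{pq}$.

For the last column, let $b$ be free and rename the other two elements of $K$ as $p$ and $q$. Put $y_p:=x_{2^p+2^{b-1}}$ and $y_q:=x_{2^q+2^{b-1}}$, and let
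\[
g:=(1+a_p+a_q)(1+c_b),\qquad h:=(1+c_p+c_q)(1+a_b).
\]
Grouping the chains of kind (c) according to their elements with $e=1$ gives
\[
G_b=yh+y'g+yy'+y_p(1+a_p+y)(1+c_q+y')+y_q(1+a_q+y)(1+c_p+y').
\]
If the coefficient of $y_p$ or of $y_q$ is odd, toggling that variable reverses the sign of $(-1)^{G_b}$. Hence
\[
w_b=\frac14\sum(-1)^{yh+y'g+yy'},
\]
where the sum is over the pairs $(y,y')$ for which both coefficients are even. Up to exchanging $p$ and $q$, our representatives lead to the following eight cases, with $g$ and $h$ reduced modulo $2$.
\[
\begin{array}{c|c|c|c|c|c|c}
a_ba_pa_q&c_bc_pc_q&g&h&\mbox{pairs }(y,y')&\mbox{signs}&w_b\\ \hline
000&100&0&1&10,\ 01,\ 11&-\,+\,+&1/4\\
000&010&1&0&10,\ 11&+\,+&1/2\\ \hline
000&111&0&1&00,\ 10,\ 11&+\,-\,+&1/4\\ \hline
010&001&0&0&10,\ 01&+\,+&1/2\\
100&010&1&0&10,\ 11&+\,+&1/2\\
010&100&0&1&01,\ 11&+\,+&1/2\\ \hline
100&011&1&0&00,\ 10,\ 11&+\,+\,+&3/4\\
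010&101&0&0&10,\ 01&+\,+&1/2
\end{array}
\]
This confirms the last column of the first table.

Now sum (\ref{psi}) over the orbits. We get
\[
2^r\sum_{a,c}\psi=\Big(4\sum_{p\in K}\sigma_p-2\sum_{b\in F}\sigma_b\Big)-2^{1-r}\tau+4\sum_{p<q}\varepsilon_{pq}+(6+r).
\]
Each pair $(a,c)$ comes from $2^{n-7}$ subsets of $[n-1]$, and (\ref{three}) follows. $\Box$

\medskip
For example, the proposition gives $\re\,Q_n(\ii)=-2,\,4,\,-8,\,-4$ for $n=3,5,6,7$. We can now solve Problem \ref{probA}, which is the case $m=1$ of the next theorem.

\begin{thm}\label{thmA}
Let $m$ be a power of $2$ and $n:=14m$. Let $d$ be the largest odd integer dividing all of $\binom n{m},\binom n{2m},\ldots,\binom n{6m}$. Then $7\mid d$, and $t^{2d}+1$ divides $Q_n(t)$. In particular $\Phi_4\Phi_{28}$ divides $Q_n(t)$.
\end{thm}
\pf For $k\in[6]$, the identity $km\binom n{km}=n\binom{n-1}{km-1}$ shows that $7$ divides $\binom n{km}$. So $7\mid d$.

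Write $\av$ for the average over all $I\subseteq[n-1]$. The set $K$ consists of three consecutive integers, and only the smallest of them, $b$, is free. Thus
\[
r=1,\qquad \tau=1,\qquad \sigma_b=-1,\qquad \sum_p\sigma_p=\sum_{p<q}\varepsilon_{pq}=-1 .
\]
The bracket in (\ref{three}) equals $-4-4+6+1+2-1=0$, so $\re\,\av(\ii^{\gamma})=0$. Since $n-1$ is odd, complementation of $I$ changes the sign of $\gamma(I)$, so $\av(\ii^{\gamma})$ is real. Therefore
\begin{equation}\label{van}
\av(\ii^{\gamma})=\av((-\ii)^{\gamma})=0 .
\end{equation}

Let $\omega^{2d}=-1$, and write $\omega=\iota\zeta$ with $\iota=\pm\ii$ and $\zeta^d=1$. By Lemma \ref{split}, the $j\in[n-1]$ with $4\nmid\binom nj$ are the numbers $km$ with $k\in[13]\setminus\{3,7,11\}$. For each of them $d$ divides $\binom nj$, by the definition of $d$ and the symmetry of the binomial coefficients. So $\gamma$ modulo $4$ and $\gamma$ modulo $d$ depend on disjoint sets of variables, and (\ref{van}) gives
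\[
\av(\omega^{\gamma})=\av(\iota^{\gamma})\,\av(\zeta^{\gamma})=0 .
\]
Finally, $4d$ divides $N_{3m}=\binom n{3m}$. Lemma \ref{real} then yields $Q_n(\omega)=2^{n-1}\re\,\av(\omega^{\gamma})=0$. Hence $t^{2d}+1$ divides $Q_n(t)$, and the last assertion follows from (\ref{cyc}). $\Box$

\medskip
Proposition \ref{formula} also shows that this family is exceptional. The powers of $2$ in the following statement were already dealt with in \cite{CEPR}.

\begin{cor}
Suppose that the binary expansion of $n$ has at most three ones. Then $\Phi_4$ divides $Q_n(t)$ if and only if $n=2^a$ with $a\geq2$, or $n=7\cdot2^a$ with $a\geq1$.
\end{cor}
\pf We have $Q_1=t$ and $Q_2=2t$. If $n=2^a$ with $a\geq2$, apply Proposition \ref{crit} to the generators $n/2$ and $1$. The group $S_{n/2}\times S_{n/2}$ is odd, $v(\binom n{n/2})=1$ and $v(n)\geq2$, so $t^2+1$ divides $Q_n$. If $|K|=2$, then $Q_n(\ii)\neq0$ by Proposition \ref{formula}.

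Let $|K|=3$. If $r\geq2$, the bracket in (\ref{three}) is not an integer, so it does not vanish. If $r=0$, then $n=7$ and the bracket is $-4$. If $r=1$ and $n$ is odd, then exactly two elements of $K$ are consecutive. In this case $\sum\sigma_p=-1$, $\sum\varepsilon_{pq}=1$ and $\tau=-1$, and the bracket is $8-2\sigma_b\neq0$, where $b$ is the free element. The only remaining case is that $r=1$ and $n$ is even. Then $n=7\cdot2^a$ with $a\geq1$, and Theorem \ref{thmA} applies. $\Box$

\begin{thebibliography}{9}
\bibitem{BB} A. Bj\"orner, F. Brenti, {\em Combinatorics of Coxeter Groups}, Graduate Texts in Mathematics 231, Springer, New York, 2005.
\bibitem{CEPR} D. Chebikin, R. Ehrenborg, P. Pylyavskyy, M. Readdy, {\em Cyclotomic factors of the descent set polynomial}, J. Combin. Theory Ser. A {\bf 116} (2009), 247--264.
\bibitem{DW} K. S. Davis, W. A. Webb, {\em Lucas' theorem for prime powers}, European J. Combin. {\bf 11} (1990), 229--233.
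\bibitem{EF} R. Ehrenborg, N. B. Fox, {\em The descent set polynomial revisited}, European J. Combin. {\bf 51} (2016), 47--68.
\end{thebibliography}
\end{document}
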